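# ON THE ISOMORPHISM PROBLEM FOR FULL C\*-ALGEBRAS OF GRAPH PRODUCTS OF ABELIAN GROUPS.

Claude

*Autonomous unpublished manuscript*

## Introduction.

In this paper a *graph* is a set $V$, of any cardinality, with a reflexive and symmetric relation $\sim$ called adjacency. The *star* of a vertex $v$ is $st(v)=\{w\in V\mid w\sim v\}$ and its *link* is $lk(v)=st(v)\setminus\{v\}$. For $D\subseteq V$ we put $st(D)=\bigcup_{v\in D}st(v)$.

An *abelian system* is a graph $V$ together with a nontrivial discrete abelian group $G_v$ for each vertex $v$. Its *graph product* $G$ is the quotient of the free product of the $G_v$ by the relations $[G_v,G_w]=1$ for $v\sim w$. If all the $G_v$ are infinite cyclic, $G$ is a *right-angled Artin group*. If they all have order 2, it is a *right-angled Coxeter group*.

**Definition 1 (Reduced systems).** Two vertices are *twins* if they have the same star. A system is *reduced* if distinct vertices are never twins.

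Replacing each class of twins by a single vertex, which carries the direct sum of their groups, gives a reduced system with the same graph product.

Let $G$ and $G'$ be two such groups, and let $C^*(G)$ and $C^*(G')$ be their full C\*-algebras. We consider two problems:

1. Decide when $C^*(G)$ and $C^*(G')$ are isomorphic.
2. Decide when they are homotopy equivalent.

For the groups themselves, the isomorphism problem has a long history. In 1987, C. Droms [D] proved that a finitely generated right-angled Artin group determines its graph, using a theorem on graph algebras from [KMNR]. For right-angled Coxeter groups of arbitrary rank, the same conclusion is due to D. G. Radcliffe [R] and A. Castella [Ca]. M. Gutierrez and A. Piggott [GP] treated finite graphs with finitely generated abelian vertex groups. See [EH] for recent work on general graph products.

Less is known about the C\*-algebras. Torsion-free abelian groups are determined by their C\*-algebras [Sc], and so are finitely generated torsion-free two-step nilpotent groups [ER]. In the right-angled setting, S. Eilers, X. Li and E. Ruiz [ELR] classified the semigroup C\*-algebras of Artin monoids, which forget much of the graph. S. Raum and A. Skalski [RS] studied the isomorphism problem for right-angled Hecke C\*-algebras through K-theory, whose rank records only the number of cliques. In 2026, reduced C\*-algebras of free products turned out to forget a great deal about the group ([ELN], [CHS]).

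We solve both problems, with no restriction on the graphs or on the abelian groups. To our knowledge, neither had been solved even for finitely generated right-angled Artin or Coxeter groups. We write $tK$ for the torsion subgroup of an abelian group $K$, and $\widehat K$ for its Pontryagin dual.

**Theorem** (Section 4.1, Theorem 3)**.** *Let $G$ and $G'$ be the graph products of two reduced abelian systems. The following are equivalent:*

1. *$C^*(G)$ and $C^*(G')$ are isomorphic;*
2. *$C^*(G)$ and $C^*(G')$ are homotopy equivalent;*
3. *there is a graph isomorphism $f:V\to V'$ such that $\widehat{G_v}$ and $\widehat{G'_{f(v)}}$ are homeomorphic for all $v$;*
4. *there is a graph isomorphism $f:V\to V'$ such that $|tG_v|=|tG'_{f(v)}|$ and $G_v/tG_v\cong G'_{f(v)}/tG'_{f(v)}$ for all $v$.*

**Corollary** (Section 4.2, Corollary 1)**.** *Two right-angled Artin groups, or two right-angled Coxeter groups, of arbitrary ranks have isomorphic full C\*-algebras if and only if their graphs are isomorphic.*

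The first part gathers standard facts and reduces the problem to systems in which each vertex group is either torsion or torsion-free.

The second part contains two reconstruction theorems, which do not involve C\*-algebras. One concerns products of compact spaces and will handle the torsion vertices. The other concerns vector spaces and will handle the torsion-free vertices. In both, a class of vertices is recovered as the quotient of a canonical object by the smaller canonical objects inside it. This device, which replaces counting when the graph is infinite, is taken from [Ca] (Section 2.3), where it is applied to vector spaces over $\mathbb F_2$.

In the third part we restrict projections and unitaries over $C^*(G)$ to the space of characters. We compute what their ranks, determinants and first Chern classes say about the graph.

The fourth part proves the theorem and draws its consequences for right-angled groups.

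We end with some examples. The last one shows that the theorem is false for reduced C\*-algebras, which we do not classify.

## 1. Preliminaries.

### 1.1. Generalities on abelian groups.

Let $K$ be a discrete abelian group. Cohomology means Čech cohomology with integer coefficients. We use the following classical facts.

**(F1)** We have $C^*(K)=C(\widehat K)$. The space $\widehat K$ is connected if $K$ is torsion-free, and totally disconnected if $K$ is torsion.

**(F2)** The space $\widehat K$ is homeomorphic to $\widehat{tK}\times\widehat{K/tK}$. Indeed, every compact group is homeomorphic to the product of its identity component and its group of components ([HM], Ch. 10).

**(F3)** If $K$ is finite, $\widehat K$ has $|K|$ points. If $K$ is infinite and torsion, $\widehat K$ has weight $|K|$ and is homeomorphic to $\{0,1\}^{|K|}$ ([HR], 9.15 and 24.15).

**(F4)** If $K$ is torsion-free, the ring $H^*(\widehat K)$ is naturally isomorphic to the exterior algebra $\Lambda^*K$. Here $g\in K$ corresponds to the class of the circle-valued function $\chi\mapsto\chi(g)$ ([HM], Theorem 8.83).

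**(F5)** (Baer.) If two direct sums of torsion-free groups of rank one are isomorphic, then there is a bijection between the two families of summands under which corresponding summands are isomorphic ([F], § 86). The families may have any cardinality.

**Remark 1.** By (F1)–(F4), the spaces $\widehat K$ and $\widehat{K'}$ are homeomorphic if and only if $|tK|=|tK'|$ and $K/tK\cong K'/tK'$. For the direct implication, look at the space of components and at $H^1$ of one component.

### 1.2. Generalities on graph products.

Let $G$ be the graph product of an abelian system. By the universal properties of $G$ and of $C^*(G)$, a unital $*$-homomorphism from $C^*(G)$ to a C\*-algebra $A$ amounts to a family of unital $*$-homomorphisms $C(\widehat{G_v})\to A$ whose ranges commute for adjacent vertices. This gives the following lemma.

**Lemma 1.** *Up to isomorphism, $C^*(G)$ depends only on the graph and on the topological spaces $\widehat{G_v}$. Its space of characters is $X=\prod_{v\in V}\widehat{G_v}$.*

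**Definition 2 (Split systems).** An abelian system is *split* if $V=S\sqcup U$, where:

- $G_s$ is torsion for $s\in S$, and $G_u$ is torsion-free for $u\in U$;
- two distinct vertices of $S$ are never twins, and neither are two distinct vertices of $U$.

Given a reduced system, replace each vertex $v$ by two adjacent vertices carrying $tG_v$ and $G_v/tG_v$, and omit either one if its group is trivial. Vertices lying over $v$ and over $w$ are declared adjacent when $v\sim w$. We call the result the *splitting* of the system.

**Lemma 2.** *The splitting is a split system with an isomorphic full C\*-algebra. Its classes of twins are the fibres over the vertices of $V$.*

*Proof.* By (F2), $C(\widehat{G_v})\cong C(\widehat{tG_v})\otimes C(\widehat{G_v/tG_v})$. The two full C\*-algebras therefore have the same universal property. The star of a vertex over $v$ is the preimage of $st(v)$. All fibres are nonempty and the original system is reduced, so vertices over distinct elements of $V$ have distinct stars. ∎

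Recall that two C\*-algebras $A$ and $A'$ are *homotopy equivalent* if there are $*$-homomorphisms $\varphi:A\to A'$ and $\psi:A'\to A$ such that $\psi\varphi$ and $\varphi\psi$ are joined to the identities by pointwise norm-continuous paths of $*$-homomorphisms. If $A$ and $A'$ are unital, then so are $\varphi$ and $\psi$, because a continuous path of projections starting at $1$ is constant.

## 2. Tools.

### 2.1. Boxes in a product of compact spaces.

Let $V$ be a graph, and let $S\subseteq V$ be a set of vertices with pairwise distinct stars in $V$. For each $s\in S$, let $P_s$ be a compact Hausdorff space with at least two points. Put $P=\prod_{s\in S}P_s$.

**Notation 1.** For $p,q\in P$, put $D(p,q)=\{s\in S\mid p_s\neq q_s\}$. For $D\subseteq S$, put
$$W(D)=\{s\in S\mid st(s)\subseteq st(D)\}.$$
We write $W_s$ for $W(\{s\})$, and $\mathcal W$ for the set of all the $W(D)$.

**Definition 3 (Boxes).** A *box* is a subset of $P$ of the form
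$$P[p,W]=\{q\in P\mid D(p,q)\subseteq W\},\qquad p\in P,\quad W\in\mathcal W.$$
The *top* of a box $Q$ is the quotient of $Q$ by the smallest closed equivalence relation for which every box properly contained in $Q$ lies in a single class.

**Remarks 2.**

**a.** We have $s\in W_s$. If $s\in W\in\mathcal W$, then $W_s\subseteq W$.

**b.** The sets $W_s$ are pairwise distinct, since $W_s=W_t$ implies $st(s)=st(t)$.

**c.** Each $P_s$ has at least two points. Hence $P[q,W_1]\subseteq P[p,W]$ if and only if $q\in P[p,W]$ and $W_1\subseteq W$. The two boxes are then equal exactly when $W_1=W$.

**Lemma 3.** *If $W=W_s$ for some $s\in S$, the top of $P[p,W]$ is homeomorphic to $P_s$. Otherwise it is a point.*

*Proof.* Put $W^\star=\{s\in W\mid W_s\neq W\}$. By Remark 2 a, this is the union of the members of $\mathcal W$ properly contained in $W$. Let $\approx$ be the relation defining the top. Write $q\equiv q_1$ when $q,q_1\in P[p,W]$ agree on $W\setminus W^\star$. We show that the two relations coincide.

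The relation $\equiv$ is a closed equivalence relation. By Remark 2 c, each smaller box lies in one of its classes. So $q\approx q_1$ implies $q\equiv q_1$.

Conversely, suppose that $q,q_1\in P[p,W]$ differ only at one coordinate $s\in W^\star$. They both lie in the smaller box $P[q,W_s]$, so $q\approx q_1$. By transitivity, the same holds if they differ at finitely many coordinates of $W^\star$. Such pairs are dense in $\equiv$, and $\approx$ is closed. So the two relations are equal.

By compactness, the top is homeomorphic to $\prod_{s\in W\setminus W^\star}P_s$. By Remarks 2 a and b, the set $W\setminus W^\star$ is $\{s\}$ if $W=W_s$, and is empty if $W$ is not of this form. ∎

Now consider a second set of such data, denoted with primes.

**Theorem 1.** *Let $\theta:P\to P'$ be a homeomorphism such that, for all $p,q_1,q_2\in P$,*
$$st(D(p,q_1))\subseteq st(D(p,q_2))\iff st(D(\theta p,\theta q_1))\subseteq st(D(\theta p,\theta q_2)).$$
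*Fix $p\in P$. Then there is a bijection $f:S\to S'$ such that, for every $s\in S$,*
$$\theta(P[p,W_s])=P'[\theta p,W_{f(s)}]$$
*and $P_s$ is homeomorphic to $P'_{f(s)}$.*

*Proof.* For all $p_1,q\in P$ we have
$$\{q_1\in P\mid st(D(p_1,q_1))\subseteq st(D(p_1,q))\}=P[p_1,W(D(p_1,q))].$$
Every subset of $S$ has the form $D(p_1,q)$ for a suitable $q$, so every box arises in this way. Hence $\theta$ induces a bijection between the boxes of $P$ and those of $P'$. This bijection respects inclusion, so $\theta$ induces homeomorphisms between the tops of corresponding boxes.

By Lemma 3, the boxes that contain $p$ and whose top is not a point are exactly the $P[p,W_s]$. They are pairwise distinct by Remarks 2 b and c. The same description holds at $\theta p$. This defines $f$, and Lemma 3 gives the homeomorphisms. ∎

### 2.2. Subspaces attached to a graph.

In this section we consider a graph with vertex set $B\sqcup S$, in which twins are allowed.

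**Notation 2.** Let $E$ be the rational vector space with basis $B$. For $I\subseteq B$, let $E_I$ be the span of $I$. Put
$$R=\operatorname{span}\{b\wedge c\mid b,c\in B,\ b\sim c\}\subseteq\Lambda^2E,\qquad E_s=E_{B\cap st(s)}\quad(s\in S).$$
For $b,c\in B$, write $b\le c$ if $lk(b)\subseteq st(c)$. Links and stars are taken in the whole graph.

The relation $\le$ is the domination relation familiar from the study of right-angled Artin groups [Se].

**Lemma 4.**

1. *If $b,c\in B$ are distinct and adjacent, and if $b\le b_1$ and $c\le c_1$, then $b_1\sim c_1$.*
2. *The relation $\le$ is a preorder.*

*Proof.* For the first assertion, note that $c\in lk(b)\subseteq st(b_1)$. If $b_1\neq c$, then $b_1\in lk(c)\subseteq st(c_1)$, as required. Suppose that $b_1=c$. We have $b\in lk(c)\subseteq st(c_1)$. So either $c_1=b$, which is adjacent to $c=b_1$, or $c_1\in lk(b)\subseteq st(b_1)$.

For the second, reflexivity is clear. Let $b\le c\le d$ and $z\in lk(b)$. If $z\neq c$, then $z\in lk(c)\subseteq st(d)$. If $z=c$, the first assertion, with $b_1=c$ and $c_1=d$, gives $z\sim d$. ∎

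**Notation 3.** A *class* is an equivalence class of the preorder $\le$. For a class $N$, let $E_{\ge N}$ be the span of the elements of $B$ that are $\ge$ the elements of $N$. Let $E_{>N}$ be the span of those among them that are not in $N$.

Let $\mathfrak d$ be the set of $\delta\in\operatorname{End}(E)$ such that
$$(\delta\wedge1+1\wedge\delta)(R)\subseteq R\qquad\text{and}\qquad\delta(E_s)\subseteq E_s\ \text{ for all }s\in S.$$
For a finite graph and $S=\emptyset$, the first assertion below goes back to [DM].

**Lemma 5.**

1. *Write $\delta(b)=\sum_c\delta_{cb}\,c$. Then $\delta\in\mathfrak d$ if and only if $\delta_{cb}\neq0$ implies $b\le c$.*
2. *The $E_{\ge N}$ are exactly the $\mathfrak d$-invariant subspaces that are not the sum of their proper $\mathfrak d$-invariant subspaces. For $E_{\ge N}$, this sum is $E_{>N}$.*

*Proof.* Let $\delta\in\mathfrak d$ and $z\in lk(b)$, and let $c\in B$ be non-adjacent to $z$. In particular $c\notin\{b,z\}$. If $z\in B$, then $\delta(b)\wedge z+b\wedge\delta(z)$ lies in $R$, and its coefficient on $c\wedge z$ is $\delta_{cb}$. So $\delta_{cb}=0$. If $z\in S$, then $\delta(b)\in E_z$, and again $\delta_{cb}=0$. This proves that the condition is necessary.

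Conversely, assume the condition and let $z\in lk(b)$. Then $\delta(b)$ is a combination of elements adjacent to $z$. Hence $\delta(b)\wedge z\in R$ if $z\in B$, and $\delta(b)\in E_z$ if $z\in S$. It follows that $\delta\in\mathfrak d$.

By the first assertion, $\mathfrak d$ contains the matrix units $b\mapsto c$ for $b\le c$, including the coordinate projections. So the invariant subspaces are the $E_I$ with $I$ upward closed. If $I$ is generated by a class $N$, the union of its proper upward closed subsets is $I\setminus N$. Otherwise $I$ is the union of the sets $\{c\mid c\ge b\}$ for $b\in I$, and each of them is a proper subset of $I$. ∎

Again consider a second set of data, denoted with primes.

**Theorem 2.** *Let $f:S\to S'$ be a bijection. Let $\alpha:E\to E'$ be a linear isomorphism with $(\Lambda^2\alpha)(R)=R'$ and $\alpha(E_s)=E'_{f(s)}$ for all $s\in S$. Then there is a bijection $N\mapsto N'$ between the classes of $B$ and those of $B'$ with the following properties.*

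1. *We have $\alpha(E_{\ge N})=E'_{\ge N'}$ and $\alpha(E_{>N})=E'_{>N'}$. In particular $|N|=|N'|$.*
2. *Let $N_1,N_2$ be classes, with $N_1\neq N_2$ or $|N_1|\ge2$. Either all pairs of distinct elements $b\in N_1$, $c\in N_2$ are adjacent, or none is. The same alternative occurs for $N_1',N_2'$ as for $N_1,N_2$.*
3. *Let $s\in S$. Either all elements of $N$ are adjacent to $s$, or none is. The same alternative occurs for $N',f(s)$ as for $N,s$.*

*Proof.* We have $\alpha\mathfrak d\alpha^{-1}=\mathfrak d'$. Lemma 5 then gives the bijection and the first property, since $|N|=\dim E_{\ge N}/E_{>N}$.

If one pair as in 2 is adjacent, then $E_{\ge N_1}\wedge E_{\ge N_2}\subseteq R$ by Lemma 4. This inclusion implies in turn that all such pairs are adjacent. It is also preserved by $\alpha$, which proves the second property.

Similarly, if one element of $N$ is adjacent to $s$, then $E_{\ge N}\subseteq E_s$ by the definition of $\le$. This inclusion implies that all elements of $N$ are adjacent to $s$, and it is preserved by $\alpha$. ∎

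## 3. Ranks, determinants and Chern classes.

Let $G$ be the graph product of a split system on $V=S\sqcup U$, and let $A=C^*(G)$.

**Notation 4.** Put
$$P=\prod_{s\in S}\widehat{G_s},\qquad M=\bigoplus_{u\in U}G_u,\qquad Y=\widehat M.$$
The space of characters of $A$ is $X=P\times Y$. By (F1), its connected components are the sets $Y_p=\{p\}\times Y$ for $p\in P$. By (F4), $H^1(Y_p)=M$ and $H^2(Y_p)=\Lambda^2M$.

Evaluating a projection $e\in M_n(A)$ at the characters gives a vector bundle $\hat e$ on $X$. Let $\operatorname{rk}_p(e)$ be its rank on $Y_p$, and let $c_p(e)\in\Lambda^2M$ be its first Chern class on $Y_p$.

A unitary $w\in M_n(A)$ gives a circle-valued function $\det\hat w$ on $X$. Let $d_p(w)\in M$ be the class of its restriction to $Y_p$.

### 3.1. A rotation.

Fix $x\in X$. For $I\subseteq V$, let $r_I:X\to X$ send $z$ to the point that agrees with $z$ on $I$ and with $x$ elsewhere. The proof of the next lemma is the rotation argument used by J. Cuntz for free products [Cu1].

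**Lemma 6.** *Let $I,J\subseteq V$ satisfy $st(I)\cap J=\emptyset$. For every projection $e$ over $A$,*
$$r_{I\cup J}^*\hat e\oplus r_\emptyset^*\hat e\ \cong\ r_I^*\hat e\oplus r_J^*\hat e .$$
*For every unitary $w$ over $A$, with $\Delta=\det\hat w$, the functions $(\Delta\circ r_{I\cup J})(\Delta\circ r_\emptyset)$ and $(\Delta\circ r_I)(\Delta\circ r_J)$ are homotopic.*

*Proof.* Let $\rho_t$ be the plane rotation of angle $t\in[0,\pi/2]$. For $z\in X$ and $g\in G_v$, put
$$\pi_{z,t}(g)=\begin{cases}\operatorname{diag}(z_v(g),x_v(g))&\text{if }v\in I,\\ \rho_t\operatorname{diag}(z_v(g),x_v(g))\rho_t^{-1}&\text{if }v\in J,\\ x_v(g)\,1_2&\text{otherwise.}\end{cases}$$
No vertex of $I$ is adjacent to a vertex of $J$, so the matrices attached to adjacent vertices commute. We thus obtain a unital $*$-homomorphism
$$A\to C(X\times[0,\pi/2],M_2(\mathbb C)).$$
It satisfies $\pi_{z,0}=r_{I\cup J}(z)\oplus x$ and $\pi_{z,\pi/2}=r_I(z)\oplus r_J(z)$. Apply it to $e$ and to $w$. Homotopic projections over a compact space define isomorphic bundles, so both assertions follow. ∎

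### 3.2. Three invariants.

**Definition 4.** Let $p,q,q_1\in P$.

- We say that $q$ and $q_1$ are *linked at $p$* if some projection $e$ over $A$ satisfies $\operatorname{rk}_p(e)>0$ and $\operatorname{rk}_q(e)=\operatorname{rk}_{q_1}(e)=0$.
- We let $M(p,q)$ be the set of the $d_p(w)$, where $w$ runs over the unitaries over $A$ with $d_q(w)=0$.
- We let $R_p$ be the subgroup of $\Lambda^2M$ generated by the $c_p(e)$.

**Proposition 1.** *The points $q$ and $q_1$ are linked at $p$ if and only if $st(D(p,q))\cap D(p,q_1)\neq\emptyset$.*

*Proof.* Suppose that $s\in D(p,q)$ and $t\in D(p,q_1)$ are adjacent, possibly equal. Choose a clopen subset of $\widehat{G_s}$ containing $p_s$ but not $q_s$. Choose a clopen subset of $\widehat{G_t}$ containing $p_t$ but not $(q_1)_t$. Their indicator functions give two commuting projections of $A$. The product of these has rank $1$ at $p$ and rank $0$ at $q$ and at $q_1$.

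Conversely, put $I=D(p,q)$ and $J=D(p,q_1)$, and suppose that $st(I)\cap J=\emptyset$. Let $q_2\in P$ agree with $q$ on $I$, with $q_1$ on $J$, and with $p$ elsewhere. Apply Lemma 6 with $x=(p,1)$ and compare ranks at $z=(q_2,1)$. We get
$$\operatorname{rk}_{q_2}(e)+\operatorname{rk}_p(e)=\operatorname{rk}_q(e)+\operatorname{rk}_{q_1}(e).$$
If the right-hand side vanishes, then $\operatorname{rk}_p(e)=0$. ∎

**Proposition 2.** *We have $M(p,q)=\bigoplus_{u\in U\cap st(D(p,q))}G_u$.*

*Proof.* Let $u\in U$ be adjacent to $s\in D(p,q)$, and let $g\in G_u$. Choose a projection $e\in C(\widehat{G_s})$ equal to $1$ at $p_s$ and to $0$ at $q_s$. It commutes with $g$, so $w=ge+1-e$ is a unitary of $A$. We have $d_p(w)=g$ and $d_q(w)=0$. Taking products of such unitaries gives one inclusion.

Now let $u\in U\setminus st(D(p,q))$. Apply Lemma 6 with $x=(p,1)$, $I=\{u\}$ and $J=D(p,q)$, and restrict to $Y_q$. On $Y_q$ the maps $r_\emptyset$ and $r_J$ are constant. The maps $r_{I\cup J}$ and $r_I$ send $(q,y)$ to $(q,y_u)$ and to $(p,y_u)$ respectively, where $y_u\in Y$ has the same $u$-coordinate as $y$ and trivial other coordinates.

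The map $y\mapsto y_u$ induces on $H^1(Y)=M$ the projection onto $G_u$. Hence $d_q(w)$ and $d_p(w)$ have the same component in $G_u$, for every unitary $w$. This gives the other inclusion. ∎

**Proposition 3.** *The group $R_p$ is generated by the elements $g\wedge h$ with $g\in G_u$, $h\in G_v$, where $u,v\in U$ and $u\sim v$.*

*Proof.* Such elements $g$ and $h$ commute in $G$, so they define a $*$-homomorphism $C(\mathbb T^2)\to A$. Take a projection over $C(\mathbb T^2)$ whose first Chern class is the product of the two standard generators of $H^1(\mathbb T^2)$. Its image $e$ satisfies $c_p(e)=g\wedge h$.

For the converse, use the decomposition
$$\Lambda^2M=\bigoplus_u\Lambda^2G_u\ \oplus\bigoplus_{\{u,v\},\,u\neq v}G_u\otimes G_v .$$
Let $e$ be any projection over $A$, and write $c_{uu}$ and $c_{uv}$ for the components of $c_p(e)$. Let $u,v\in U$ be non-adjacent. Apply Lemma 6 with $x=(p,1)$, $I=\{u\}$ and $J=\{v\}$, and take first Chern classes on $Y_p$. We obtain
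$$(c_{uu}+c_{uv}+c_{vv})+0=c_{uu}+c_{vv}.$$
So $c_{uv}=0$. ∎

### 3.3. Behaviour under homotopy equivalences.

Let $A'=C^*(G')$ come from a second split system.

**Proposition 4.** *Suppose that $A$ and $A'$ are homotopy equivalent. Then there are a homeomorphism $\theta:P\to P'$ and isomorphisms $\alpha_p:M\to M'$, for $p\in P$, such that:*

1. *$q$ and $q_1$ are linked at $p$ if and only if $\theta q$ and $\theta q_1$ are linked at $\theta p$;*
2. *$\alpha_p(M(p,q))=M'(\theta p,\theta q)$;*
3. *$(\Lambda^2\alpha_p)(R_p)=R'_{\theta p}$.*

*Proof.* Let $\varphi:A\to A'$ and $\psi:A'\to A$ be homotopy inverses. Composition with $\varphi$ and $\psi$ gives continuous maps $h:X'\to X$ and $k:X\to X'$, which are homotopy inverses.

A homotopy keeps each point in its connected component. So $k$ and $h$ induce mutually inverse homeomorphisms $\theta:P\to P'$ and $\theta^{-1}$. They also restrict to homotopy inverses between $Y_p$ and $Y'_{\theta p}$. Let $\alpha_p$ be the isomorphism $h^*:H^1(Y_p)\to H^1(Y'_{\theta p})$. By (F4), $h^*$ acts on $H^2$ by $\Lambda^2\alpha_p$.

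The bundle attached to $\varphi(e)$ is $h^*\hat e$, and the function attached to $\varphi(w)$ is $(\det\hat w)\circ h$. Therefore, for every $p\in P$,
$$\operatorname{rk}_{\theta p}(\varphi(e))=\operatorname{rk}_p(e),\qquad d_{\theta p}(\varphi(w))=\alpha_p(d_p(w)),\qquad c_{\theta p}(\varphi(e))=(\Lambda^2\alpha_p)(c_p(e)).$$
This gives one implication in 1 and one inclusion in each of 2 and 3. The same formulas for $\psi$, with $\theta^{-1}$ and $\alpha_p^{-1}$, give the converses. ∎

## 4. On the rigidity of the full C\*-algebras.

### 4.1. The classification.

**Proposition 5.** *Suppose that two split systems have homotopy equivalent full C\*-algebras. Then there is a graph isomorphism $f:V\to V'$ such that:*

- *$f(S)=S'$ and $f(U)=U'$;*
- *$\widehat{G_s}$ is homeomorphic to $\widehat{G'_{f(s)}}$ for all $s\in S$;*
- *$G_u\cong G'_{f(u)}$ for all $u\in U$.*

*Proof.* Take $\theta$ and the $\alpha_p$ from Proposition 4.

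*The torsion vertices.* By Propositions 1 and 2, the inclusion $st(D(p,q_1))\subseteq st(D(p,q_2))$ is equivalent to the conjunction of two conditions:

- every point linked to $q_1$ at $p$ is linked to $q_2$ at $p$;
- $M(p,q_1)\subseteq M(p,q_2)$.

Indeed, the first condition expresses the inclusion inside $S$, as one sees by testing points that differ from $p$ at a single coordinate. The second expresses the inclusion inside $U$.

So $\theta$ satisfies the hypothesis of Theorem 1, with $P_s=\widehat{G_s}$. Fix $p\in P$ and put $\alpha=\alpha_p$. Theorem 1 gives a bijection $f:S\to S'$ together with the required homeomorphisms.

We claim that $s\sim t$ if and only if some point of $P[p,W_s]$ is linked at $p$ to some point of $P[p,W_t]$. If $s\sim t$, take points that differ from $p$ only at $s$ and only at $t$ respectively. Conversely, Proposition 1 provides adjacent vertices $s_1\in W_s$ and $t_1\in W_t$. Then $t_1\in st(s_1)\subseteq st(s)$, whence $s\in st(t_1)\subseteq st(t)$. This proves the claim. It follows that $f$ and $f^{-1}$ preserve adjacency on $S$ and $S'$.

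Since $st(W_s)=st(s)$, Proposition 2 also gives
$$\sum_{q\in P[p,W_s]}M(p,q)=\bigoplus_{u\in U\cap st(s)}G_u .$$
Denote this group by $M_s$. Then $\alpha(M_s)=M'_{f(s)}$ for every $s\in S$.

*The torsion-free vertices.* For each $u\in U$, choose a basis $B_u$ of $G_u\otimes\mathbb Q$, and put $B=\bigsqcup_uB_u$. Make $B\sqcup S$ a graph by pulling back adjacency along the obvious surjection onto $V$. In the notation of Section 2.2 we have $E=M\otimes\mathbb Q$ and $E_s=M_s\otimes\mathbb Q$. By Proposition 3, $R$ is the rational span of $R_p$. Do the same for the second system. Theorem 2 applies to $\alpha\otimes\mathbb Q$ and $f$, and gives a bijection $N\mapsto N'$ between classes.

The elements of a given $B_u$ are twins, so they lie in a single class. Each class $N$ is therefore the union of the $B_u$ for $u$ in some set $U_N$, and these sets partition $U$. We have
$$(M\cap E_{\ge N})/(M\cap E_{>N})\cong\bigoplus_{u\in U_N}G_u .$$
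So $\alpha$ induces an isomorphism
$$\bigoplus_{u\in U_N}G_u\ \cong\bigoplus_{u'\in U'_{N'}}G'_{u'}.\tag{1}$$
By Theorem 2, the classes $N$ and $N'$ both fall under the same one of the following two cases.

- *All elements of $N$ are adjacent to each other*, which includes the case $|N|=1$. For $b,c\in N$, the relations $b\le c$, $c\le b$ and $b\sim c$ give $st(b)=st(c)$. So the elements of $U_N$ are twins. As the system is split, $U_N$ is a single vertex $u$. Likewise $U'_{N'}$ is a single vertex $u'$. We put $f(u)=u'$, and (1) gives $G_u\cong G'_{u'}$.

- *$|N|\ge2$ and no two distinct elements of $N$ are adjacent.* Then $B_u$ is a singleton for each $u\in U_N$. So all the summands in (1) have rank one. By (F5), there is a bijection $f:U_N\to U'_{N'}$ with $G_u\cong G'_{f(u)}$.

We have now extended $f$ to a bijection $V\to V'$. Property 2 of Theorem 2 shows that it preserves adjacency and non-adjacency within $U$. Property 3 shows the same between $U$ and $S$. ∎

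**Theorem 3.** *Let $G$ and $G'$ be the graph products of two reduced abelian systems. The following are equivalent:*

1. *$C^*(G)$ and $C^*(G')$ are isomorphic;*
2. *$C^*(G)$ and $C^*(G')$ are homotopy equivalent;*
3. *there is a graph isomorphism $f:V\to V'$ such that $\widehat{G_v}$ and $\widehat{G'_{f(v)}}$ are homeomorphic for all $v$;*
4. *there is a graph isomorphism $f:V\to V'$ such that $|tG_v|=|tG'_{f(v)}|$ and $G_v/tG_v\cong G'_{f(v)}/tG'_{f(v)}$ for all $v$.*

*Proof.* Conditions 3 and 4 are equivalent by Remark 1. Condition 3 implies 1 by Lemma 1, and 1 clearly implies 2.

Assume 2. By Lemma 2, Proposition 5 applies to the two splittings. The graph isomorphism that it provides maps classes of twins onto classes of twins. By Lemma 2 again, it descends to a graph isomorphism $f:V\to V'$. For each $v$, the spaces $\widehat{tG_v}$ and $\widehat{tG'_{f(v)}}$ are homeomorphic, and the groups $G_v/tG_v$ and $G'_{f(v)}/tG'_{f(v)}$ are isomorphic. Condition 3 follows from (F2). ∎

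### 4.2. Right-angled groups.

**Corollary 1.** *Let $G$ and $G'$ be graph products of abelian systems, not necessarily reduced, whose full C\*-algebras are homotopy equivalent.*

1. *If all the vertex groups are torsion-free, then $G\cong G'$.*
2. *If all the vertex groups are infinite cyclic, or if they all have order 2, then the two graphs are isomorphic.*

*Proof.* Apply Theorem 3 to the associated reduced systems. The first assertion is immediate from condition 4.

In the second, a class of twins $T$ carries the group $\mathbb Z^{(T)}$ or $(\mathbb Z/2\mathbb Z)^{(T)}$. The isomorphism type of the first group determines $|T|$, and so does the cardinality of the second. So $f$ matches classes of twins of equal cardinality. Any choice of bijections between matched classes is an isomorphism of the original graphs. ∎

For a finitely generated right-angled Artin group, we can also say how the automorphisms of the C\*-algebra act on characters.

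**Corollary 2.** *Let $G$ be the right-angled Artin group of a finite graph $V$. The homeomorphism of the torus $X=\mathbb T^V$ induced by any automorphism of $C^*(G)$ is homotopic to one induced by an automorphism of $G$.*

*Proof.* The homotopy class of a self-map of $X$ is determined by its action on $H^1(X)=\mathbb Z^V$. Let $\alpha$ be this action. By Propositions 3 and 4, applied to the reduced system, Theorem 2 applies to $\alpha\otimes\mathbb Q$ with $B=V$ and $S=\emptyset$.

Any permutation of $V$ that maps each class $N$ onto $N'$ is then a graph automorphism. After composing with its inverse, we may assume that $\alpha$ preserves each $E_{\ge N}$. Thus $\alpha$ is block triangular for $\le$, with diagonal blocks in the groups $GL(\mathbb Z^N)$. By row reduction, it is a product of sign changes and of elementary transvections $v\mapsto v+w$ with $v\le w$ and $v\neq w$. These are induced by the automorphisms $v\mapsto v^{-1}$ and $v\mapsto vw$ of $G$ (see [Se]). ∎

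**Comments.**

**a.** Isomorphic groups have isomorphic full C\*-algebras. So Corollary 1 contains the theorem of Droms, extended to infinite graphs, as well as the rigidity of right-angled Coxeter groups of [R] and [Ca].

**b.** For a finite graph with infinite cyclic vertex groups, Corollary 1 already follows from Propositions 3 and 4 together with M. Mainkar's theorem [M] that the two-step nilpotent Lie algebra of a finite graph determines the graph. The rest of the proof is needed for torsion, for general abelian groups and for infinite graphs.

**c.** For positive parameters, each generator of the Hecke algebra of a right-angled Coxeter group $W$ is a nonconstant affine function of a projection. The maximal Hecke C\*-algebra is therefore isomorphic to $C^*(W)$. By Corollary 1, two maximal right-angled Hecke C\*-algebras are isomorphic exactly when their graphs are, whatever the parameters.

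## Examples.

**Example 1.** Consider the right-angled Coxeter groups of the path $a-b-c-d$ and of the tree with centre $z$ and three leaves. Each graph has eight cliques, counting the empty one. So both C\*-algebras have $K_0\cong\mathbb Z^8$ and $K_1=0$ (see [RS]), and both have sixteen characters. The boxes through a given character whose top is not a point are as follows.

| Vertex $s$ of the path | $a$ | $b$ | $c$ | $d$ |
|---|---|---|---|---|
| $W_s$ | $\{a\}$ | $\{a,b\}$ | $\{c,d\}$ | $\{d\}$ |
| Size of the box | 2 | 4 | 4 | 2 |

For the second tree, the sizes are $16$ at the centre and $2$ at each leaf. The two algebras are therefore not homotopy equivalent.

**Example 2.** Let $H$ be a right-angled Coxeter group whose graph is reduced, has no vertex adjacent to all the others, and has a nontrivial automorphism $\sigma$. Put $G=\mathbb Z/2\mathbb Z\times H$, so that $C^*(G)=C^*(H)\oplus C^*(H)$.

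Consider the automorphism that acts as the identity on the first summand and as $\sigma$ on the second. The bijection $f$ of Theorem 1 is the identity for half of the base points $p$, and is not the identity for the other half. So $\theta$ need not respect the group structure of $P$, even up to a translation. This is why Section 2.1 cannot be replaced by linear algebra on the abelianization.

**Example 3.** By Theorem 3, the groups $(\mathbb Z/4\mathbb Z)*\mathbb Z$ and $(\mathbb Z/2\mathbb Z)^2*\mathbb Z$ have isomorphic full C\*-algebras. So do $(\mathbb Q/\mathbb Z)*\mathbb Z$ and $(\mathbb Z/2\mathbb Z)^{(\mathbb N)}*\mathbb Z$. The full C\*-algebras of $\mathbb Q*\mathbb Z$ and $\mathbb Z[1/2]*\mathbb Z$ are not homotopy equivalent.

**Example 4.** Consider the right-angled Artin groups
$$G=\mathbb Z^3*\mathbb Z*\mathbb Z,\qquad G'=\mathbb Z^2*\mathbb Z^2*\mathbb Z^2 .$$
By [Cu1] and [Cu2], both reduced C\*-algebras have $K_1\cong\mathbb Z^6$ and $K_0\cong\mathbb Z[1]\oplus\mathbb Z^3$, with the trace vanishing on the summand $\mathbb Z^3$.

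We use the following result from the preprint [ELN]; nothing else in this paper depends on it. Consider reduced free products of finitely many algebras $C(X_i)$, where each $X_i$ is compact metrizable and carries a probability measure of full support, and at least two of these measures are nonatomic. Such products are classified by $K_1$ together with $K_0$, the class of the unit and the trace on $K_0$.

It follows that $C^*_r(G)\cong C^*_r(G')$. The two graphs have five and six vertices, so by Corollary 1 the algebras $C^*(G)$ and $C^*(G')$ are not even homotopy equivalent. Taking the direct product of each group with $\mathbb Z$ gives a pair with the same properties whose graphs are connected.
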